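\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Ho}{\mathcal{H}}
\newcommand{\dc}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\So}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\defi}{\equiv}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\theoremstyle{plain}
\newtheorem{df}{Definition}[section]
\newtheorem{teo}[df]{Theorem}
\newtheorem{prop}[df]{Proposition}
\newtheorem{cor}[df]{Corollary}
\newtheorem{lemma}[df]{Lemma}
\theoremstyle{definition}
\newtheorem{oss}[df]{Remark}
\numberwithin{equation}{section}

\title{Hadamard states at the Cauchy horizon\\ of a self-similar naked singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

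\begin{document}
\maketitle

\begin{abstract}
We study the massless scalar field, with arbitrary coupling to the curvature,
on 4-dimensional spacetimes in which spherically symmetric self-similar collapse
forms a naked singularity. Two-dimensional models and geometric optics have long
suggested that the quantum field is singular on the Cauchy horizon. We prove this
without approximation. If the metric is analytic, has nondegenerate horizons,
obeys the dominant energy condition and is not flat, then no Hadamard state can be
continued across the Cauchy horizon. The proof compares states on the causal
complement of the singular point.
\end{abstract}

\section{Introduction}
Gravitational collapse can produce a naked singularity from smooth data.
Self-similar examples for a perfect fluid were found in \cite{OP} and constructed
rigorously in \cite{GHJ}. In such a spacetime the first light emitted by the
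singularity generates a Cauchy horizon, across which the metric is regular. It has
been asked since \cite{FP,HWE} whether a \emph{quantum} field can be regular there
as well. A divergent flux was found in two-dimensional models \cite{HWE,BSVW} and,
for general self-similar collapse, in the approximation of geometric optics
\cite{MH}; see \cite{HIN} for a review. These calculations neglect the scattering
of waves by the curvature. The neglected terms need not be small, since the flux
is carried by wavelengths comparable to the distance from the singularity. To our
knowledge the question has remained open for the field equation in four
dimensions. The closest rigorous results concern other horizons. Compactly
generated Cauchy horizons are treated in \cite{KRW}. For the inner horizons of
black holes the leading singularity is determined in \cite{HWZ,HK}, where its
nonvanishing rests on numerical evaluation.\\[3pt]
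\indent We answer the question for analytic, spherically symmetric, continuously
self-similar collapse with nondegenerate horizons (Definition \ref{def}).
\emph{If the dominant energy condition holds and the metric is not flat, no
Hadamard state of the massless scalar field extends as a Hadamard state to a
neighbourhood of a symmetry sphere of the Cauchy horizon.} For quasi-free states,
even the local representations are disjoint (Theorem \ref{main} and Corollary
\ref{cor}). There is no genericity assumption and no restriction on the curvature
coupling. The result includes spacetimes for which geometric optics predicts no
singularity, and it is false without the energy condition
(Section \ref{examples}).\\[3pt]
\indent The starting point is an idea of Ruzzi \cite{Ruz}. The causal complement
$\M_p$ of a point $p$, its \emph{causal excision}, is a globally hyperbolic
spacetime in its own right. Local covariance \cite{BFV} allows one to restrict
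states to it, and in \cite{Ruz} nothing is lost by doing so: the observables of
$\M_p$ still act irreducibly. We take for $p$ the singular point. Then $\M_p$ is
bounded by the past light cone of $p$ and by the Cauchy horizon, and the Hadamard
condition constrains a state of $\M_p$ at each boundary. The substitute for
irreducibility is Proposition \ref{dense}: certain homogeneous solutions, which
pass through $p$ and are singular on both cones, are limits of observables of
$\M_p$. On these solutions the two constraints can be compared.\\[3pt]
\indent The comparison gives an identity between scattering coefficients. Tests of
this kind go back to the thermal form of Hadamard states on null surfaces
\cite{KW,FH}, and have been applied to inner horizons in \cite{PRS,HWZ}. The new
difficulty is to show that the identity fails for \emph{every} metric in our class.
We attach to $\M_p$ the angle $T$ through which certain light rays turn while
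crossing it. The identity implies $T\leq\pi$ (Proposition \ref{rigid}), whereas the
energy condition implies $T>\pi$ unless the metric is flat
(Proposition \ref{angle}).\\[3pt]
\indent We do not compute the expectation value of the stress-energy tensor. Nor
do we treat massive fields, discrete self-similarity, or metrics of low regularity.

\section{Preliminaries on self-similar spacetimes}
\label{prel}
This section fixes the class of spacetimes and the coordinates used below. The
signature is $(-,+,+,+)$.\\[3pt]
\textbf{Self-similar collapse} Let $g$ be a spherically symmetric metric with area
radius $r$, and let $X$ be a rotation invariant vector field with
$\mathcal{L}_Xg=2g$. Away from the axis write $g=r^2(\hat g+d\Omega^2)$. Then
$Xr=r$, and $X$ is a Killing field of the 2-dimensional metric $\hat g$. Choose as
coordinates an outgoing null function $u$ with $Xu=1$, and a primitive $x$ of the
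contraction of $X$ with the area form of $\hat g$. This gives
\begin{equation}
\label{metric}
g=r^2\left(-F(x)\,du^2-2\,du\,dx+d\Omega^2\right),\qquad r=\frac{e^u}{y(x)},
\qquad X=\partial_u .
\end{equation}
\begin{df}
\label{def}
A \emph{self-similar collapse} is a spacetime $\M$ of the form (\ref{metric}), with
$u\in\R$, $x\in(x_-,\infty)$, $y>0$ and $-\partial_x$ future-directed, completed by
an axis at $x=\infty$, such that:
\begin{itemize}
\item[(i)] $g$ is real analytic on $\M$, axis included, and $X$ is timelike on the
axis;
\item[(ii)] $F$ extends analytically across $x_-$, and has in $[x_-,\infty)$ exactly
two zeros $x_-<x_+$, both simple;
\item[(iii)] the function $\tilde y\defi y\exp(2\int dx/F)$ on $(x_-,x_+)$ extends to
a positive analytic function near $x_-$.
\end{itemize}
We set $\be\defi\frac12F'(x_+)>0$ and $\al\defi-\frac12F'(x_-)>0$.
\end{df}
The \emph{singular point} $p$ is the ideal future endpoint of the axis. Its past is
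$\mathrm{I}^-(p)=\{x>x_+\}$, bounded by the ingoing null cone $\N\defi\{x=x_+\}$.
Condition (iii) says that $g$ extends analytically across the outgoing null cone
$\Ho\defi\{x=x_-\}$, the \emph{Cauchy horizon}. The case $F=x^2-1$, $y=x+1$ is
Minkowski space with the causal future of the origin removed.\\[3pt]
\textbf{Null coordinates} Define $v$ by $dv=du+2\,dx/F$, with $v=u$ on the axis.
The constant of integration in $(x_-,x_+)$ is fixed by requiring that
\[
Z\defi \mathrm{sgn}(x-x_+)\,e^{\be(v-u)}
\]
be an analytic coordinate at $x_+$. Likewise $\tilde Z\defi e^{\al(u-v)}$ is an
analytic coordinate at $x_-$. We normalize $\tilde y=ye^{v-u}$, so that
$r=e^v/\tilde y$, and $(v,x)$ are regular coordinates across $\Ho$. The null
functions
\[
U\defi-e^{\al u},\qquad V\defi-Ze^{\be u}=\pm e^{\be v}
\]
increase towards the future. They are regular across both cones, and
$\Ho=\{U=0\}$, $\N=\{V=0\}$.

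Put $\xi\defi(u+v)/2$. For $x>x_+$ put $\eta\defi(u-v)/2\in(0,\infty)$, and for
$x<x_+$ put $\eta\defi(v-u)/2\in\R$. In both regions
$\hat g=F(-d\xi^2+d\eta^2)$. The metric
$g/(r^2F)=-d\xi^2+d\eta^2+F^{-1}d\Omega^2$ is analytic at the axis $\eta=0$.
Therefore
\begin{equation}
\label{axis}
F-\eta^{-2}\ \mbox{ extends to an even analytic function of $\eta$ near }\eta=0 .
\end{equation}
\textbf{A time function} The function
$\frac12(\mathrm{sgn}(V)|V|^{1/\be}-|U|^{1/\al})$ is smooth with timelike gradient
away from the two cones. Near $\N$ it equals
$-\frac12e^u(1+\mathrm{sgn}(Z)|Z|^{1/\be})$. In a small interval around $Z=0$
replace $\mathrm{sgn}(Z)|Z|^{1/\be}$ by a smooth function $\tau$ with $\tau'>0$ and
with $\tau$, $Z\tau'$ small. Do the same near $\Ho$. We obtain a smooth rotation
invariant function $t$ on $\M\cup\Ho$, with timelike gradient and $Xt=t$. Its
negative level sets are Cauchy surfaces of $\M$. Its positive level sets meet $\Ho$
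in spheres.

\section{The causal excision of the singularity}
Following \cite{Ruz}, we call
\[
\M_p\defi\{x_-<x<x_+\}
\]
the causal excision of $p$. It is globally hyperbolic, with time coordinate $\eta$,
and it is causally convex in $\M$. We first derive a geometric inequality for
$\M_p$, and then study solutions of the field equation which pass through it.

\subsection{The angle of the excision}
Define
\[
T\defi\int_{x_-}^{x_+}\frac{dx}{\sqrt{|F|}}=\int_{\R}\sqrt{|F|}\,d\eta .
\]
A null geodesic of $\M_p$ orthogonal to $X$ turns through the angle $T$ around the
centre. In Minkowski space $T=\pi$.
\begin{prop}
\label{angle}
If the Einstein tensor $G$ of a self-similar collapse satisfies the dominant energy
condition, then $T\geq\pi$, with equality only if $g$ is flat.
\end{prop}
\begin{proof}
On radial null geodesics other than the generators of the cones, $x$ is an affine
parameter for $\hat g$. Hence $ds=r^2dx$ defines an affine parameter for $g$, and
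\[
G(\partial_s,\partial_s)=-\frac2r\,\frac{d^2r}{ds^2}=\frac{2}{r^3}\,\frac{d^2(1/r)}{dx^2}.
\]
So $y$ is convex on $(x_-,\infty)$ and $\tilde y$ is convex on $(x_-,x_+)$. Moreover
$y\to0$ at $x_-$ and $\tilde y\to0$ at $x_+$. It follows that
\begin{equation}
\label{convex}
\frac{y'}{y}\geq\frac1{x-x_-},\qquad -\frac{\tilde y'}{\tilde y}\geq\frac1{x_+-x}
\end{equation}
on these intervals. Put $L\defi x_+-x_-$. In $(x_-,x_+)$ we have
\[
\frac{2}{|F|}=\frac{y'}{y}-\frac{\tilde y'}{\tilde y}\geq\frac{L}{(x-x_-)(x_+-x)},
\qquad\mbox{hence}\qquad T\geq\pi\sqrt{L/2}.
\]
Now let $m$ be the Misner--Sharp mass, defined by
\[
1-\frac{2m}{r}=g(\nabla r,\nabla r)=2\,\frac{y'}{y}+F\left(\frac{y'}{y}\right)^2 .
\]
Writing $r^2\hat g=-\Theta\,dU\,dV$, one has
$\partial_Vm=r^2\Theta^{-1}(G_{UV}\partial_Vr-G_{VV}\partial_Ur)$. By (\ref{convex})
$\partial_Vr>0$. Wherever $m<0$ the gradient of $r$ is spacelike, so that
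$\partial_Ur<0$ and $\partial_Vm\geq0$. Since $m$ vanishes on the axis, $m\geq0$
along all outgoing rays. At $x_+$ this reads $1\geq2y'/y\geq2/L$. Thus $L\geq2$ and
$T\geq\pi$.

If $T=\pi$, then $L=2$ and (\ref{convex}) are equalities in $(x_-,x_+)$. So $y$ is
proportional to $x-x_-$ and $F=(x-x_-)(x-x_+)$ there. By analyticity this holds for
all $x$, and $g$ is the Minkowski metric.
\end{proof}

\subsection{Homogeneous solutions}
\label{homog}
Fix $\kappa\in\R$ and let $P\defi\Box_g-\kappa\,\mathrm{Scal}$. Let $Y$ be a
normalized spherical harmonic of degree $\ell$, and put $\la\defi\ell(\ell+1)$. For
$\nu\in\C$, the function $r^{-1}e^{\nu\xi}f(x)Y$ is annihilated by $P$ off the cones
if and only if
\begin{equation}
\label{ode}
\partial_\eta^2f=(\nu^2+W)f,\qquad W\defi F\cdot(\la+Q).
\end{equation}
Here $\partial_\eta^2=(F\partial_x)^2$, and
$Q\defi r^{-1}\Box_{\hat g}r+\kappa r^2\mathrm{Scal}$ is a function of $x$, analytic on a
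neighbourhood of $[x_-,\infty)$. Regularity of the axis gives $Q=O(\eta^2)$, so that
$W-\la\eta^{-2}$ is bounded near $\eta=0$. Fix $\ell_0$ such that $\la+Q>0$ on
$(x_-,\infty)$ for $\ell\geq\ell_0$. \emph{From now on $\ell\geq\ell_0$.}\\[3pt]
\indent The points $x_\pm$ are regular singular points of (\ref{ode}). The Frobenius
solutions at $x_+$ are $|Z|^{\nu/2\be}\mathfrak f_\nu(Z)$, where $\mathfrak f_\nu$ is a
convergent power series with $\mathfrak f_\nu(0)=1$. We denote them by $f_\nu$ in
$\mathrm{I}^-(p)$ and by $\tilde f_\nu$ in $\M_p$. At $x_-$ we have the solutions
$h_\nu=\tilde Z^{\nu/2\al}\mathfrak h_\nu(\tilde Z)$ in $\M_p$, with
$\mathfrak h_\nu(0)=1$. Thus
\[
f_\nu\sim e^{-\nu\eta}\ \ (\eta\to\infty),\qquad
\tilde f_\nu\sim e^{\nu\eta}\ \ (\eta\to-\infty),\qquad
h_\nu\sim e^{-\nu\eta}\ \ (\eta\to\infty).
\]
The quotients $\mathfrak f_\nu/\Gamma(1+\nu/\be)$ and $\mathfrak h_\nu/\Gamma(1+\nu/\al)$
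are entire in $\nu$. Finally, let $\Phi_\nu\sim\eta^{\ell+1}$ be the solution in
$\mathrm{I}^-(p)$ which is regular at the axis. It is entire and even in $\nu$.

We define meromorphic functions $A,a,b$ by
\begin{equation}
\label{coeff}
\Phi_\nu=A(\nu)f_{-\nu}+A(-\nu)f_\nu,\qquad
h_\nu=a(\nu)\tilde f_{-\nu}+b(\nu)\tilde f_\nu .
\end{equation}
With $[f,h]\defi f\partial_\eta h-h\partial_\eta f$ we have
\[
2\nu A(\nu)=[f_\nu,\Phi_\nu],\qquad 2\nu a(\nu)=[h_\nu,\tilde f_\nu],\qquad
2\nu b(\nu)=[\tilde f_{-\nu},h_\nu].
\]
These functions are real on the real axis, where all their poles lie. Since
$[h_\nu,h_{-\nu}]=2\nu$,
\begin{equation}
\label{wronsk}
a(\nu)a(-\nu)-b(\nu)b(-\nu)=1 .
\end{equation}
Furthermore
\begin{equation}
\label{nozero}
[f_\nu,\Phi_\nu]\neq0\qquad\mbox{for }\re\nu\geq0 .
\end{equation}
For $\re\nu>0$ this holds because $W>0$ in $\mathrm{I}^-(p)$, so that $-\nu^2$ is not
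an eigenvalue of $-\partial_\eta^2+W$. For imaginary $\nu\neq0$ it follows from
$A(-\nu)=\overline{A(\nu)}$. For $\nu=0$ it holds because $\Phi_0$ is convex and
unbounded, while $f_0$ is bounded at infinity.\\[3pt]
\indent For $\re\nu>0$ and $\im\nu\neq0$ we define
\[
\varphi_\nu\defi r^{-1}e^{\nu\xi}\,Y\cdot
\begin{cases}
a(\nu)A(\nu)^{-1}\Phi_\nu & \mbox{in }\mathrm{I}^-(p),\\
h_\nu & \mbox{in }\M_p,\\
0 & \mbox{beyond }\Ho .
\end{cases}
\]
This function is smooth away from the cones, the axis included. Write
$s_\pm\defi\max(\pm s,0)$. By (\ref{coeff}),
\begin{align}
r\varphi_\nu&=\Big(b(\nu)V_+^{\nu/\be}+a(\nu)\tfrac{A(-\nu)}{A(\nu)}V_-^{\nu/\be}\Big)
\mathfrak f_\nu Y+a(\nu)e^{\nu u}\mathfrak f_{-\nu}Y&&\mbox{near }\N,
\label{nearN}\\
r\varphi_\nu&=U_-^{\nu/\al}\,\mathfrak h_\nu Y&&\mbox{near }\Ho .
\label{nearH}
\end{align}
The last term of (\ref{nearN}) is smooth. For large $\re\nu$, therefore,
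$\varphi_\nu$ is a $C^2$ solution of $P\varphi=0$.

\subsection{Removing the singular point}
\label{remove}
Fix a symmetry sphere $S$ of $\Ho$. Let $t_0>0$ be the value of $t$ on $S$, and put
$\Sigma_\pm\defi\{t=\pm t_0\}$. We continue $\Sigma_+$ across $S$ as a rotation
invariant spacelike hypersurface. For $U_0>0$ as small as we please, set
\[
C\defi\Sigma_+\cap\{|U|<3U_0\},\qquad \dc\defi \mathrm{D}(C),\qquad
\dc_p\defi \mathrm{D}(C\cap\M),
\]
where $\mathrm{D}$ denotes the domain of dependence. Thus $\dc$ is a globally
hyperbolic neighbourhood of $S$, and $\dc_p$ is causally convex both in $\dc$ and in
$\M_p$.

Let $\So$ be the space of smooth complex solutions on $\M$ generated by test
functions supported in $\dc_p$. Their Cauchy data on $\Sigma_+$ are the smooth data
with compact support in $C\cap\M$. Their data on $\Sigma_-$ are supported in the
compact set $\Sigma_-\cap\{V\leq V_0\}$, where $V_0\defi\sup_CV$. We measure data in
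the norm of $\E\defi H^{1/2}\oplus H^{-1/2}$.

Choose a smooth function $\chi(U)$ equal to $1$ for $U\geq-U_0$ and to $0$ for
$U\leq-2U_0$. The data of $\varphi_\nu$ on $\Sigma_+$, multiplied by $1-\chi$, are
smooth. Let $q_\nu$ be the smooth solution on $\{t\leq t_0\}$ which has these data and
is supported in their past, hence in $\{U\leq-U_0\}$. Define
\[
w_\nu\defi\varphi_\nu-q_\nu .
\]
Then $w_\nu$ vanishes for $V\geq V_0$, and it has the singularities (\ref{nearN}),
(\ref{nearH}). Its data on $\Sigma_\pm$ are holomorphic $\E$-valued functions of
$\nu$ in the two quadrants $\re\nu>0$, $\im\nu\neq0$.
\begin{prop}
\label{dense}
For every $\nu$ in these quadrants there is a sequence in $\So$ whose data converge
in $\E$ to those of $w_\nu$, simultaneously on $\Sigma_-$ and on $\Sigma_+$.
\end{prop}
\begin{proof}
The pairs of data which can be so approximated form a closed subspace of
$\E\oplus\E$. By holomorphy it suffices to consider large $\re\nu$.

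Choose a smooth positive function $d$ on $\M\cup\Ho$ with $Xd=d$. Choose also a
smooth positive function $\sigma$ on $\M$ with $X\sigma=\al\sigma$ and $\sigma=-U$ near
$\Ho$. The quotient of $\M\cup\Ho$ by the flow of $X$ is compact. Hence $\sigma$ is
comparable to $|U|$, and $|t|+|U|^{1/\al}\leq\mathrm{const}\cdot d$. For the same
reason the lapse of $t$ is bounded above and below, the derivative of the unit
normal is $O(d^{-1})$, and $\mathrm{Scal}=O(d^{-2})$.

Let $\psi$ have spatially compact support in $\{U\leq-c\eps\}$, with $c>0$ fixed.
Let $E(t)^2$ be the integral of $|\nabla\psi|^2+d^{-2}|\psi|^2$ over a level set of
$t$, the norm being the Riemannian one defined by the unit normal. The usual energy
identity gives
\begin{equation}
\label{energy}
\Big|\frac{dE}{dt}\Big|\leq\frac{C_1\,E}{\max(|t|,\eps^{1/\al})}+C_1\|P\psi\|_{L^2}.
\end{equation}
Over $[-t_0,t_0]$ the Gronwall factor in (\ref{energy}) is $O(\eps^{-C_2})$, where
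$C_2$ does not depend on $\nu$.

Let $\vartheta_\eps\defi\vartheta(\sigma/\eps)$, where $\vartheta$ is smooth, vanishes on
$(-\infty,1]$ and equals $1$ on $[2,\infty)$. Let $\psi_\eps$ be the backward solution
of
\[
P\psi_\eps=[P,\vartheta_\eps]w_\nu\qquad\mbox{on }\{t\leq t_0\},
\]
with vanishing data on $\Sigma_+$. The source has compact support in
$\{\eps\leq\sigma\leq2\eps,\ V\leq V_0\}$. Since $U$ and $V$ increase towards the future,
$\psi_\eps$ is supported in $\{U\leq-c\eps,\ V\leq V_0\}$.

For small $\eps$ we have $w_\nu=\varphi_\nu$ on the support of the source. By
(\ref{nearH}), $\varphi_\nu$ is $\sigma^{\nu/\al}$ times a function homogeneous of degree
$-1$ and of class $C^1$ on $\M\cup\Ho$. So the source is $O(\eps^{\re\nu/\al-C_3})$, with
$C_3$ independent of $\nu$. If $\re\nu>\al(C_2+C_3)$, then (\ref{energy}) shows that the
data of $\psi_\eps$ on $\Sigma_-$ tend to zero in $H^1\oplus L^2$.

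The function $\vartheta_\eps w_\nu-\psi_\eps$ solves the field equation and vanishes near
$\Ho$ and $p$. Its data on $\Sigma_+$ are smooth and compactly supported in $C\cap\M$.
By uniqueness it coincides on $\{t\leq t_0\}$ with an element of $\So$. As
$\eps\to0$, its data converge to those of $w_\nu$ in $H^1\oplus L^2$ on both surfaces.
\end{proof}

\section{Hadamard states and the Cauchy horizon}
We first recall what is needed about Hadamard states, and evaluate them on the
solutions $w_\nu$. We then prove the main theorem and discuss some examples.

\subsection{The free scalar field}
A two-point function $\Lambda$ on a globally hyperbolic spacetime is a bisolution of
$P$ of positive type, whose antisymmetric part is given by the canonical
commutator. It is \emph{Hadamard} if it satisfies the microlocal spectrum condition
\cite{Rad}. If the solutions $w,w'$ are generated by test functions $j,j'$, we write
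$\Lambda[w,w']\defi\Lambda(\bar j,j')$. The associated quasi-free state of the Weyl
algebra takes the value $e^{-\Lambda[w,w]/2}$ on the Weyl operator $\mathsf W(w)$ of a
real solution $w$.

We use the following result \cite{Jun,GW,Ger}. Let $(w_0,w_1)$ be the value and the
future normal derivative of $w$ on a spacelike Cauchy surface. For data supported
in a fixed compact set, a Hadamard form $\Lambda[w,w]$ is given by a matrix of
pseudodifferential operators. It has the same principal symbol as
\begin{equation}
\label{symbol}
\tfrac12\big\|(1-\Delta)^{1/4}w_0+i(1-\Delta)^{-1/4}w_1\big\|_{L^2}^2 ,
\end{equation}
and the difference is a bounded form on $L^2\oplus H^{-1}$. In particular $\Lambda$
extends continuously to such data in $\E$.

\subsection{The two boundary limits}
\begin{lemma}
\label{residue}
Let $\zeta$ be a rotation invariant null coordinate increasing towards the future.
Let $\Sigma$ be a rotation invariant spacelike Cauchy surface meeting $\{\zeta=0\}$ in
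a sphere. Suppose that the data of $w_z$ have fixed compact support, and that up to
smooth terms they are those of
\[
r^{-1}\big(c_+\zeta_+^z+c_-\zeta_-^z\big)\,n\,Y ,
\]
where $n$ is smooth and $n=1$ on $\{\zeta=0\}$. Suppose that $c_\pm$, $n$ and the
smooth terms converge, with all derivatives, as $z\to z_0\in i\R\setminus\{0\}$ with
$\re z>0$. Then the data are $O(1)$ in $L^2\oplus H^{-1}$ and $O((\re z)^{-1/2})$ in
$\E$. For every Hadamard $\Lambda$,
\[
\re z\cdot\Lambda[w_z,w_z]\longrightarrow\frac{|\Gamma(1+z_0)|^2}{2\pi}
\,\big|c_+e^{i\pi z_0/2}-c_-e^{-i\pi z_0/2}\big|^2 .
\]
\end{lemma}
\begin{proof}
Let $s$ be the signed distance in $\Sigma$ from the sphere, increasing with $\zeta$,
and let $\zeta=\zeta_1s+O(s^2)$. Since $\zeta$ is null, its future normal derivative
equals $\partial_s\zeta$. Hence, up to terms bounded in $H^1\oplus L^2$, the data are
$(J\rho,J\rho')$, where
\[
J\rho\defi r^{-1}\rho(s)Y,\qquad \rho(s)\defi\zeta_1^z\,(c_+s_+^z+c_-s_-^z)\,\chi_1(s),
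\]
and $\chi_1$ is a cutoff equal to $1$ near $0$. For $\omega\to+\infty$,
\[
\hat\rho(\omega)\defi\int\rho(s)e^{i\omega s}ds
=i\zeta_1^z\,\Gamma(1+z)\,\omega^{-z-1}\big(c_+e^{i\pi z/2}-c_-e^{-i\pi z/2}\big)
+O(\omega^{-\infty}),
\]
and similarly for $\omega\to-\infty$. This gives the bounds on the norms.

If $B$ is a pseudodifferential operator on $\Sigma$, then $J^*BJ$ is one in the
variable $s$. Its principal symbol is that of $B$ on multiples of $ds$, averaged
over the sphere with weight $|Y|^2$. Thus (\ref{symbol}) yields
\[
\Lambda[w_z,w_z]=\frac1\pi\int_1^\infty\omega\,|\hat\rho(\omega)|^2d\omega+O(1).
\]
The terms bounded in $H^1\oplus L^2$ contribute only $O(1)$, because they are paired
with data bounded in $L^2\oplus H^{-1}$. As
$\int_1^\infty\omega^{-2\re z-1}d\omega=1/(2\re z)$, the assertion follows.
\end{proof}
Now let $\Lambda$ be Hadamard on $\M$ and let $\Lambda'$ be Hadamard on $\dc$. We
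evaluate $\Lambda$ on the data of $w_\nu$ on $\Sigma_-$, and $\Lambda'$ on its data on
$\Sigma_+$. Let $\nu\to ik$, with $k$ real and nonzero. Apply Lemma \ref{residue} to
(\ref{nearN}) and (\ref{nearH}), and use $|\Gamma(1+is)|^2=\pi s/\sinh\pi s$. We obtain
\begin{align}
\re\nu\cdot\Lambda[w_\nu,w_\nu]&\to L_\N(\ell,k)\defi
\frac{k\,\big|b(ik)\,e^{-\pi k/2\be}-a(ik)\frac{A(-ik)}{A(ik)}\,e^{\pi k/2\be}\big|^2}
{2\sinh(\pi k/\be)},\label{LN}\\
\re\nu\cdot\Lambda'[w_\nu,w_\nu]&\to L_\Ho(k)\defi\frac{k\,e^{\pi k/\al}}{2\sinh(\pi k/\al)}.
\label{LH}
\end{align}
Neither limit depends on the state. Geometric optics amounts to putting $b=0$, in
which case the limits agree exactly when $\al=\be$. In general $b$ may compensate
for a difference between $\al$ and $\be$. The next proposition restricts this
possibility.
\begin{prop}
\label{rigid}
Assume that $L_\N(\ell,k)=L_\Ho(k)$ for all sufficiently large $\ell$ and all real
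$k\neq0$. Then $\be\leq\al$ and $T\leq\pi$.
\end{prop}
\begin{proof}
This follows from Lemmas \ref{caseI} and \ref{caseII} of the Appendix.
\end{proof}

\subsection{The main theorem}
\begin{teo}
\label{main}
Let $\M$ be a self-similar collapse with $T>\pi$ or $\be>\al$, and let $\kappa\in\R$.
Let $S$ be any symmetry sphere of the Cauchy horizon, with $\dc$ and $\dc_p$ as in
Section \ref{remove}. Let $\Lambda$ and $\Lambda'$ be Hadamard two-point functions on
$\M$ and $\dc$ respectively. Then:\\
a) $\Lambda$ and $\Lambda'$ do not coincide on $\dc_p\times\dc_p$;\\
b) the GNS representations of the associated quasi-free states, restricted to the
Weyl algebra of $\dc_p$, are disjoint.
\end{teo}
\begin{proof}
a) By Proposition \ref{rigid} there are $\ell\geq\ell_0$ and $k\neq0$ with
$L_\N(\ell,k)\neq L_\Ho(k)$. Put $\nu_j\defi1/j+ik$. By Proposition \ref{dense} we can
choose $v_j\in\So$ whose data on both $\Sigma_\pm$ are within $1/j$, in $\E$, of those
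of $j^{-1/2}w_{\nu_j}$. By Lemma \ref{residue} these data are bounded in $\E$ and tend
to zero in $L^2\oplus H^{-1}$. Then (\ref{LN}) and (\ref{LH}) give
\[
\Lambda[v_j,v_j]\to L_\N(\ell,k),\qquad\Lambda'[v_j,v_j]\to L_\Ho(k).
\]
Each $v_j$ is generated by a test function supported in $\dc_p$, so a) follows.

b) The antisymmetric parts of $\Lambda$ and $\Lambda'$ agree on $\dc_p$. Pass to a
subsequence, and to either the real or the imaginary parts of the $v_j$. We get real
$v_j\in\So$, tending weakly to zero in $\E$ on both surfaces, such that
\[
\Lambda[v_j,v_j]\to c,\qquad \Lambda'[v_j,v_j]\to c'\neq c .
\]
Also $\Lambda[w,v_j]\to0$ for each fixed smooth solution $w$ with compactly supported
data. Evaluating between Weyl operators, we see that $\mathsf W(v_j)$ tends weakly to
the scalar $e^{-c/2}$ in the first representation. In the same way it tends weakly to
$e^{-c'/2}$ in the second. Every intertwiner must therefore vanish.
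\end{proof}
Any neighbourhood of $S$ contains a set of the form $\dc$. Together with Proposition
\ref{angle}, the theorem gives the announced result.
\begin{cor}
\label{cor}
Let $\M$ be a nonflat self-similar collapse satisfying the dominant energy
condition. For any curvature coupling, no Hadamard state of the massless scalar
field on $\M$ has a Hadamard extension to a neighbourhood of a symmetry sphere of
the Cauchy horizon.
\end{cor}
\begin{oss}
On $\M$ the proof uses only a neighbourhood of $\{|t|\leq t_0,\ V\leq V_0\}$, and this
set shrinks to $p$ together with $S$ and $C$. The result therefore holds, for $S$
close to $p$, in every spacetime containing a causally convex copy of a
neighbourhood of $p$ in $\M$. Such is the situation when a self-similar solution is
truncated to make it asymptotically flat.
\end{oss}

\subsection{Examples}
\label{examples}
The perfect fluids of \cite{OP,GHJ}, whose pressure is a small positive multiple of
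the density, satisfy the dominant energy condition. Corollary \ref{cor} applies to
each such solution which has the form required in Definition \ref{def}. We do not
repeat here the analysis of their null cones.

Two elementary metrics illustrate the result. Let $x^0$ and $\varrho$ be the time and
the radius in Minkowski space. For $0<\eps<1$ consider
\[
g=-(dx^0)^2+d\varrho^2+\varrho^2\Big(1-\frac{\eps\varrho^2}{(x^0)^2+\varrho^2}\Big)d\Omega^2 .
\]
This is a self-similar collapse. Its radial null geodesics are those of Minkowski
space and $\al=\be=1$, so geometric optics predicts no singularity. But $|F|$ is
larger than in Minkowski space at each value of $\eta$, so that $T>\pi$, and Theorem
\ref{main} applies.

Next, multiply the Minkowski metric by $(3(x^0)^2+\varrho^2)^2$. This gives a nonflat
self-similar collapse with $\al=\be=1/3$ and $T=\pi$. Since $3(x^0)^2+\varrho^2$ solves
the wave equation, $\mathrm{Scal}=0$, and $P$ is the conformal wave operator for every
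$\kappa$. The conformal transform of the vacuum is then Hadamard across $\Ho$. So the
energy condition cannot be omitted from Corollary \ref{cor}.

\appendix
\section{Proof of Proposition \ref{rigid}}
Throughout this appendix we assume the hypothesis of Proposition \ref{rigid}, and
$\ell$ is large enough for it to apply. Put
\[
\ga\defi\frac12\Big(\frac1\al+\frac1\be\Big),\qquad
\delta\defi\frac12\Big(\frac1\al-\frac1\be\Big).
\]
We first turn the hypothesis into a statement on the monodromy of (\ref{ode}). We
then treat the cases $\be\geq\al$ and $\be<\al$ separately.
\begin{lemma}
\label{mono}
There is a real number $\theta$, depending only on $\ell$, such that for all $\nu$
\begin{equation}
\label{star}
a(\nu)A(-\nu)\sin(\pi\delta\nu-\theta/2)=b(\nu)A(\nu)\sin(\pi\ga\nu-\theta/2).
\end{equation}
\end{lemma}
\begin{proof}
The coefficients of (\ref{ode}) are holomorphic in $x$ near $[x_-,\infty)$, apart from
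the points $x_\pm$. Continue $\Phi_\nu$ to a real point just to the left of $x_-$,
passing above both points or below both. Call the results $\Psi^+_\nu$ and
$\Psi^-_\nu$.

After passing $x_+$, the solution has become
\[
A(\nu)e^{\mp i\pi\nu/2\be}\tilde f_{-\nu}+A(-\nu)e^{\pm i\pi\nu/2\be}\tilde f_\nu .
\]
We expand this in $h_{\pm\nu}$ by taking Wronskians, and then pass $x_-$. In $\Psi_\nu^\pm$,
the coefficient of the Frobenius solution $|\tilde Z|^{-\nu/2\al}\mathfrak h_{-\nu}$ is
\[
C_\pm(\nu)=e^{\mp i\pi\nu/2\al}\Big(a(\nu)A(-\nu)e^{\pm i\pi\nu/2\be}
-b(\nu)A(\nu)e^{\mp i\pi\nu/2\be}\Big).
\]
The coefficient of $|\tilde Z|^{\nu/2\al}\mathfrak h_{\nu}$ is $C_\pm(-\nu)$. For real $k$ we
have $\overline{C_+(ik)}=C_-(-ik)$. The equality of (\ref{LN}) and (\ref{LH}) says that
\[
|C_-(ik)|^2=|A(ik)|^2\,\frac{\sinh(\pi k/\be)}{\sinh(\pi k/\al)},
\]
which is even in $k$. Consequently
\[
C_+(ik)C_-(-ik)-C_+(-ik)C_-(ik)=|C_-(-ik)|^2-|C_-(ik)|^2=0 .
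\]
So $\Psi^+_\nu$ and $\Psi^-_\nu$ are linearly dependent for imaginary $\nu$, and hence for
all $\nu$.

Their Cauchy data are entire, even in $\nu$, and never zero. They are of exponential
type in $\nu$. Indeed this holds for $\Phi_\nu$ at a fixed point, and continuation along a
fixed path costs a factor $e^{O(|\nu|)}$ by Gronwall's inequality. Thus
$\Psi^-_\nu=\mu(\nu)\Psi^+_\nu$ with $\mu$ entire, even and without zeros. An entire quotient
of functions of exponential type is of exponential type \cite{Lev}. Hence
$\mu=e^{c\nu+c'}$, and being even, $\mu$ is constant. For real $\nu$ the two continuations
are complex conjugates, so $\mu=e^{i\theta}$ with $\theta$ real. The equation
$C_-=e^{i\theta}C_+$ is (\ref{star}).
\end{proof}

\begin{lemma}
\label{caseI}
If $\be\geq\al$, then $\al=\be$ and $T=\pi$.
\end{lemma}
\begin{proof}
\emph{Continuation to a strip.} In $\M_p$, equation (\ref{ode}) is a Schr\"odinger
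equation on the line with an exponentially decreasing potential $W$. Both reflection
coefficients have modulus $|b(ik)/a(ik)|$. Since $\delta\geq0$ and $\ga-\delta=1/\be$,
equation (\ref{star}) shows that this modulus is $O(e^{-\pi|k|/\be})$.

We recall the Marchenko equation \cite{DT}. Let $R$ be the right reflection
coefficient, which is continuous, and let $-\nu_j^2$ be the eigenvalues, which are
finite in number. With the norming constants $c_j$, put
\[
K(s)\defi\frac1\pi\int R(k)e^{2iks}dk+2\sum_jc_je^{-2\nu_js}.
\]
Let $\mathsf K_\eta$ be the operator on $L^2(0,\infty)$ with kernel $K(\eta+s+s')$. For
real $\eta$ the operator $1+\mathsf K_\eta$ is invertible, and for $\re\nu>0$
\[
h_\nu(\eta)=e^{-\nu\eta}\Big(1+\int_0^\infty B_\eta(s)e^{-2\nu s}ds\Big),\qquad
B_\eta\defi-(1+\mathsf K_\eta)^{-1}K(\eta+\cdot\,).
\]
The map $\eta\mapsto R(k)e^{2ik\eta}$ is holomorphic in the strip
$|\im\eta|<\pi/2\be$, with values in $C_0(\R)\cap L^2(\R)$. A Hankel operator whose
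symbol is in $C_0(\R)$ is compact. So $\mathsf K_\eta$ is a holomorphic family of compact
operators in the strip, and $K(\eta+\cdot\,)$ is holomorphic with values in $L^2$. By
the analytic Fredholm theorem, $h_\nu$ is meromorphic in the strip. The left Marchenko
equation gives the same for $\tilde f_\nu$.

It follows that $W=\partial_\eta^2h_\nu/h_\nu-\nu^2$ is meromorphic in the strip. So are
all solutions of (\ref{ode}), provided $\re\nu>0$ and $a(\nu)\neq0$. Subtracting the
potentials for two values of $\ell$, we find that $F$ and $FQ$ are meromorphic in the
strip too.\\[3pt]
\emph{Reflection at the axis.} Regard $F$ as a real analytic function $\mathcal F$ of
$Z\in(-\infty,1)$. Here $Z=-e^{2\be\eta}$ in $\M_p$, and $Z=e^{-2\be\eta}$ in
$\mathrm{I}^-(p)$. The strip corresponds to $\C\setminus[0,\infty)$, so $\mathcal F$ is
meromorphic on $\C\setminus[1,\infty)$.

By (\ref{axis}), $\mathcal F$ is meromorphic near $Z=1$ as well, with a double pole there,
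and $\mathcal F(Z)=\mathcal F(1/Z)$. This identity persists under continuation, and extends
$\mathcal F$ to a rational function. As $\mathcal F$ has a simple zero at $0$, it has a
simple zero at $\infty$. On the other hand, $|F|$ is comparable to
$\tilde Z=|Z|^{-\al/\be}$ as $Z\to-\infty$. Therefore $\al=\be$.\\[3pt]
\emph{Absence of further poles.} The only real pole of $\mathcal F$ is $Z=1$. Suppose
that there is a nonreal pole $Z_1$, corresponding to a point $\eta_1$ of the strip. All
solutions of (\ref{ode}) are meromorphic at $\eta_1$ for an open set of $\nu$. By the
theorem of Fuchs, $W$ has at most a double pole there. The obstruction to
single-valuedness is then a polynomial in $\nu^2$, so it vanishes for all $\nu$.

By \cite[Proposition 3.3]{DG}, the Laurent series $W=\sum W_j(\eta-\eta_1)^j$ then has
$W_{-2}=l(l+1)$ for an integer $l\geq0$, and $W_{-1}=W_1=\dots=W_{2l-1}=0$. This holds
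for $W=\la F+FQ$ with all large $\ell$. Hence the pole of $F$ is double,
$l\to\infty$ as $\ell\to\infty$, and all odd Laurent coefficients of $F$ vanish. This
means $\mathcal F(Z)=\mathcal F(Z_1^2/Z)$, and so $\mathcal F(Z_1^2Z)=\mathcal F(Z)$. The
simple zero at $0$ forces $Z_1^2=1$, a contradiction.

Thus $\mathcal F$ is a multiple of $Z/(1-Z)^2$, and (\ref{axis}) fixes the constant to be
$4\be^2$. In $\M_p$ we obtain $F=-\be^2/\cosh^2\be\eta$, whence $T=\pi$.
\end{proof}

\begin{lemma}
\label{caseII}
If $\be<\al$, then $T\leq\pi$.
\end{lemma}
\begin{proof}
Let $N_\ell$ be the number of negative eigenvalues of $-\partial_\eta^2+W$ on $L^2(\R)$,
where $W=-|F|(\la+Q)$ is the potential in $\M_p$. By the Weyl law \cite{RS},
$N_\ell/\ell\to T/\pi$. It is therefore enough to prove that $N_\ell\leq\ell+1$.

The functions
\[
\hat A(\nu)\defi\frac{\nu A(\nu)}{\Gamma(1+\frac\nu\be)},\quad
\hat a(\nu)\defi\frac{\nu\,a(\nu)}{\Gamma(1+\frac\nu\al)\Gamma(1+\frac\nu\be)},\quad
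\hat b(\nu)\defi\frac{\nu\,b(\nu)}{\Gamma(1+\frac\nu\al)\Gamma(1-\frac\nu\be)}
\]
are entire. The function $\hat a$ vanishes at the $N_\ell$ points $\nu_j>0$ for which
$-\nu_j^2$ is an eigenvalue. By (\ref{nozero}), $\hat A$ has no zeros in $\re\nu\geq0$.

Multiply (\ref{star}) by the same equation at $-\nu$, and use (\ref{wronsk}). This gives
\[
b(\nu)b(-\nu)=\frac{\sin(\pi\delta\nu-\theta/2)\sin(\pi\delta\nu+\theta/2)}
{\sin(\pi\nu/\al)\sin(\pi\nu/\be)} .
\]
Now multiply (\ref{star}) by $b(-\nu)$ and cancel $\sin(\pi\delta\nu-\theta/2)$, which is
allowed since $\delta\neq0$. By the reflection formula for $\Gamma$, the result is
\begin{equation}
\label{factor}
\hat a(\nu)\,\hat b(-\nu)\,\hat A(-\nu)=\frac{\al\be}{\pi^2}\,\hat A(\nu)\,
\sin(\pi\delta\nu+\theta/2)\,\sin(\pi\ga\nu-\theta/2).
\end{equation}
Consider (\ref{factor}) in the half-plane $\re\nu>0$. It shows that all zeros of $\hat A$
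are negative real numbers $-s_i$. It also shows that the $s_i$ and the $\nu_j$ together,
counted with multiplicity, are among the positive zeros of the two sines. These form
two arithmetic progressions, with steps $1/|\delta|$ and $1/\ga$.

The function $\hat A$ has order at most $1$. To see this, note that the coefficients
$d_j$ of $\mathfrak f_\nu$ satisfy $4\be j(\nu+\be j)d_j=\sum_{i\geq1}\omega_id_{j-i}$, where
$W=\sum\omega_iZ^i$. On the circles $|\nu|=\be(n+\frac12)$ we have
$|\nu+\be j|\geq\be/2$. So on these circles $\mathfrak f_\nu$ is uniformly bounded in a
fixed small disc, and $\log|\hat A|\leq O(|\nu|\log|\nu|)$.

Since $\hat A$ is real on the real axis, Hadamard's factorization theorem gives
$|\hat A(ik)|^2=\hat A(0)^2\prod_i(1+k^2/s_i^2)$. For a progression of positive numbers
$s$ with step $1/c$, the product formula for $\sinh$ gives
$\prod(1+k^2/s^2)=O(ke^{\pi ck})$ as $k\to+\infty$. In the present case
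$\ga+|\delta|=1/\be$. Therefore
\begin{equation}
\label{upper}
|\hat A(ik)|^2\prod_{j=1}^{N_\ell}\Big(1+\frac{k^2}{\nu_j^2}\Big)=O\big(k^2e^{\pi k/\be}\big).
\end{equation}
Finally, in $\mathrm{I}^-(p)$ the function $W-\la\eta^{-2}$ is integrable on $(0,\infty)$.
The Volterra equation for $\Phi_{ik}$ \cite[Chapter 12]{New} then shows that $|A(ik)|$ is
asymptotic to its value for the potential $\la\eta^{-2}$, which is
$\frac12(2\ell+1)!!\,k^{-\ell-1}$. Hence $|\hat A(ik)|^2$ is asymptotic to a positive
multiple of $k^{-2\ell-1}e^{\pi k/\be}$. Comparison with (\ref{upper}) yields
$2N_\ell\leq2\ell+3$, that is, $N_\ell\leq\ell+1$.
\end{proof}

\end{document}
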